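\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\DD{\mathcal D}
\newcommand\OO{\mathcal O}
\newcommand\FF{\mathcal F}
\newcommand\KK{\mathcal K}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\HH{\mathcal H}
\newcommand\EE{\mathcal E}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The Algebra of a Time-Band Limiting Operator]{The Algebra of Differential Operators for a Time-Band Limiting Operator.\\ The sine and Airy cases.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebra $\DD(T)$ of all differential operators commuting with a time-band limiting operator $T$ that comes from the sine kernel or the Airy kernel by a rational Darboux transformation. Such a transformation is given by Calogero--Moser matrices of size $n$, and we attach to them an explicit quadratic matrix polynomial of size $2n$. Its spectral curve is integral, of arithmetic genus $n$, and $\DD(T)$ is the ring of endomorphisms of the sheaf of eigenvectors away from one point. For generic matrices the curve is smooth and $\DD(T)$ is its affine ring.

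We also prove that two such integral operators are intertwined by a nonzero differential operator exactly when their curves coincide. These results solve, for the sine and Airy kernels, a problem of Casper, Gr\"unbaum, Yakimov and Zurri\'an.
\end{abstract}

\maketitle

\section{Introduction}

The integral operator with kernel $\sin c(x-y)/(x-y)$ on a finite interval commutes with a differential operator of order two. This fact underlies the work of Slepian and Pollak on time-band limiting \cite{SP61}, and Tracy and Widom found its analogue for the Airy kernel on a half-line \cite{TW94}. The search for an explanation led to the bispectral problem \cite{DG86}. Wilson classified the bispectral functions of rank one and parametrized them by Calogero--Moser matrices \cite{W93,W98}. The Darboux transformations of the Airy function were studied in \cite{BHY97,KR97}, and Rothstein expressed them through the same matrices \cite{R96}.

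Each of these functions gives a time-band limiting operator $T$. Casper and Yakimov proved that $T$ commutes with a nonscalar differential operator when the function is self-adjoint \cite{CY20}; for half-lines and arbitrary functions of rank one see \cite{CGYZ20}. The problem of describing the algebra $\DD(T)$ of \emph{all} such operators was raised in \cite{CGYZ21}, where two families of Airy type are computed. In the first, operators of orders $4$ and $6$ generate the algebra and satisfy the equation of an elliptic curve. In the second, five operators of orders $10,12,\dots,18$ are found and checked to commute. We know of no description of $\DD(T)$ beyond such examples.

We consider two cases, in which $b$ is a complex parameter:
$$
\begin{array}{llllll}
\text{(S)}& J=[0,1],& Q(x)=b^2\neq0,& a_0(x)=\cosh bx,& \epsilon=1,& m=s^2-b^2;\\
\text{(A)}& J=[0,\infty),& Q(x)=x+b,& a_0(x)=\Ai(x+b),& \epsilon=0,& m=1.
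\end{array}
$$
Other intervals and bands reduce to these by an affine change of variable and conjugation by an exponential. Put $\ell(x)=1-\epsilon x$ and $\sigma(x)=x\ell(x)$, so that the zeros of $\sigma$ are the endpoints of $J$.

A \emph{Calogero--Moser datum} of size $n\ge1$ consists of $n\times n$ matrices $X,Y$, a column $v$ and a row $w$ with
\begin{equation}\label{CM}
XY-YX=I-vw .
\end{equation}
It is \emph{admissible} if $X$ has no eigenvalue in $J$ and $Z=Y^2-Q(X)$ is invertible. For solutions $a=a(x)$ and $\tilde a=\tilde a(y)$ of the equation $a''=Qa$ let
\begin{equation}\label{K}
K_{a,\tilde a}=\frac{a\tilde a'-a'\tilde a}{x-y}
-w(x-X)^{-1}\big[a\tilde a+(a'+aY)Z^{-1}(\tilde a'-\tilde aY)\big](y-X)^{-1}v .
\end{equation}
Let $T$ be the integral operator on $J$ with kernel $K=K_{a_0,a_0}$. We define $\DD(T)$ as the algebra of differential operators $L$, with coefficients in $C^\infty(J)$, such that $LTh=TLh$ for all $h\in C^\infty(J)$ of compact support. The functions $h$ need not vanish at the endpoints.

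Our description of $\DD(T)$ is in terms of the matrix polynomial
\begin{equation}\label{Lax}
\LL(s)=\begin{pmatrix} I&-Y\\ Y&-Q(X)\end{pmatrix}^{-1}
\begin{pmatrix} X^{-1}&sX^{-1}\\ sX^{-1}&s^2X^{-1}+m\,\ell(X)^{-1}\end{pmatrix}.
\end{equation}
Put $u_0=(s^2-Q(0))/m$, which is a polynomial in $s$. We will see that exactly one eigenvalue of $\LL(s)^{-1}$ has the form $u_0+(1-n)/s+O(s^{-2})$ at infinity. Let $\Pi$ be its spectral projector.

\begin{thm*}
Let $(X,Y,v,w)$ be any admissible datum of size $n$.
\begin{enumerate}
\item The polynomial $\Delta=\det(\mu I-\LL(s))$ is irreducible. It determines an integral projective curve $\Gamma$ of arithmetic genus $n$ with a smooth point $p$, and $\LL$ determines a torsion-free sheaf $\FF$ of rank one on $\Gamma$.
\item The algebra $\DD(T)$ is isomorphic to $H^0(\Gamma\setminus p,\mathcal End\,\FF)$, that is, to
$$
\big\{B\in M_{2n}(\CC[s]):\ B\LL=\LL B,\ \ B(I-\Pi)\text{ is bounded at }s=\infty\big\}.
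$$
A pole of order $r$ at $p$ corresponds to a differential operator of order $2r$.
\item For generic data $\Gamma$ is smooth of genus $n$, and $\DD(T)\cong\OO(\Gamma\setminus p)$.
\item The operators $T,\widehat T$ of two admissible data satisfy $LT=\widehat TL$ for some differential operator $L\neq0$ if and only if $\Delta=\widehat\Delta$.
\end{enumerate}
\end{thm*}

No self-adjointness is assumed. The Bessel kernel, and wave functions with a pole at an endpoint, are not treated here.

Several ingredients come from earlier work. The sufficiency of vanishing boundary forms is the starting point of \cite{CY20}. The passage from a sheaf on a curve to commuting operators follows Krichever and Mumford \cite{K78,M77}. Our auxiliary $2\times2$ system is a form of the linear problems for Painlev\'e V and II \cite{JM81}. Inserting Calogero--Moser matrices in such a system is the device of \cite{R96} and \cite{BCR18}, and the behavior of $\LL$ at infinity resembles that of the elliptic Lax matrix in \cite{K80}. The correspondence between ideals of the Weyl algebra and sheaves on spectral curves has the shape of the Fourier--Mukai transforms of \cite{BN08,Ra19}, although our proofs do not use them.

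The paper is organized as follows. In Section \ref{Pre} we identify $T$ as a time-band limiting operator and introduce certain spaces of formal series. In Section \ref{Loc} we prove that $\DD(T)$ consists of the operators preserving these spaces.

In Section \ref{Cur} we construct the curve and compute its genus. In Section \ref{Str} we determine $\DD(T)$ and the intertwining operators.

In Section \ref{Gen} we study generic data and the case $n=1$. In Section \ref{Air} we check that our kernels include those of \cite{CGYZ21}.

\section{Preliminaries}\label{Pre}

In case (S) put $S=(z-Y)^{-1}$ and
$$
\psi(x,z)=e^{xz}\big(1-w(x-X)^{-1}Sv\big),\qquad
\psi^*(y,z)=e^{-yz}\big(1+wS(y-X)^{-1}v\big).
$$
By \cite{W98}, these are the wave functions and dual wave functions of the adelic Grassmannian. In case (A) put $S=(Y^2-X-z)^{-1}$, $a=\Ai(x+z)$, $\tilde a=\Ai(y+z)$, $A=a'+aY$, $\tilde A=\tilde a'-\tilde aY$ and
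$$
\psi(x,z)=a+w(x-X)^{-1}ASv,\qquad \psi^*(y,z)=\tilde a+wS\tilde A(y-X)^{-1}v .
$$
Up to conventions, this is the formula of \cite{R96}.

\begin{lem}
We have $K=-\frac b2\int_{-b}^b\psi\psi^*dz$ in case {\rm(S)} and $K=\int_b^{+\infty}\psi\psi^*dz$ in case {\rm(A)}, along paths that avoid the poles.
\end{lem}
\begin{proof}
In case (S), \eqref{CM} gives $(x-y)S-S^2=(x-X)S-S(y-X)-SvwS$. Hence $\psi\psi^*$ is the derivative of
$$\kappa(z)=e^{z(x-y)}\big[(x-y)^{-1}+w(x-X)^{-1}S(y-X)^{-1}v\big].$$
For $z=\pm b$ we have $K_{e^{zx},e^{-zy}}=-2z\kappa(z)$ and $K_{e^{zx},e^{zy}}=0$, and the claim follows by bilinearity.

In case (A) we have $[Y,S]=SvwS-S^2$, whence
$$\partial_z(a\tilde a+AS\tilde A)=ASvwS\tilde A+a(x-X)S\tilde A+\tilde aAS(y-X).$$
So \eqref{K}, with $z$ in place of $b$, has derivative $-\psi\psi^*$. It tends to $0$ as $z\to+\infty$.
\end{proof}

For $c\in\CC$ let $\OO_c=\CC[[x-c]]$. If $c$ is an endpoint of $J$, put $V_c=\OO_c\oplus\OO_c\log(x-c)$. Otherwise put
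\begin{equation}\label{V}
V_c=\big\{g_0+w(x-X)^{-1}g:\ g_0\in\OO_c,\ g\in\OO_c^n,\ g'-Yg+vg_0\in(x-X)\OO_c^n\big\}.
\end{equation}
This is $\OO_c$ unless $c$ is an eigenvalue of $X$. By \eqref{CM},
$$(\partial-Y)(x-X)=(x-X)(\partial-Y)+vw .$$
Thus the pairs $(g_0,g)=(-wh,(x-X)h)$, with $h\in\OO_c^n$, satisfy the condition in \eqref{V} and represent $0$. We call them \emph{trivial}.

\begin{lem}\label{index}
The space \eqref{V} lies between $(x-c)^n\OO_c$ and $(x-c)^{-n}\OO_c$, and $\dim V_c/(x-c)^M\OO_c\le M$ for $M\ge n$.
\end{lem}
\begin{proof}
The inclusions are clear. Let $n_c=\dim\OO_c^n/(x-X)\OO_c^n$. Modulo the trivial pairs and $(x-c)^M\OO_c\times0$, all pairs form a space of dimension $M+n_c$. Since $\partial-Y$ is surjective on $\OO_c^n$, the condition in \eqref{V} has rank $n_c$.
\end{proof}

At infinity let $d=\frac12\deg Q$ and $\varpi=x^{d-1}$. Let $a_\pm$ be the two formal solutions of $a''=Qa$, with $a_\pm'/a_\pm\sim\pm\sqrt Q$, and put $V_\pm=a_\pm\varpi\,\CC[[\varpi]]$. We call $V_c$ and $V_\pm$ the \emph{local spaces}. They are closed in the adic topologies, for which the operators in $\CC(x)[\partial]$ are continuous.

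For $s,u\in\CC$ consider the system, with $U=(U_1,U_2)^t$,
\begin{equation}\label{sys}
U'=\mathcal AU,\qquad
\mathcal A=\begin{pmatrix}s&1-u/x\\ Q(x)-s^2+um/\ell(x)&-s\end{pmatrix}.
\end{equation}
For $s=u=0$ its solutions are $U=(a,a')^t$. Define $q=u_0-u$. In both cases
\begin{equation}\label{id}
\ell(x)\big(Q(x)-s^2\big)=m(x-u_0),\qquad
\mathcal A_{21}=\frac{m(x-q)}{\ell(x)},\qquad -\det\mathcal A=Q+\frac{muq}{\sigma}.
\end{equation}
We say that a row $\rho(x)$ of length two \emph{satisfies the local condition} at a point if $\rho U$ lies in the local space for each formal solution $U$ there. At infinity we take one solution $U_\pm$ for each sign.

\begin{lem}\label{glob}
At an endpoint the local condition says that $\rho$ has no pole, and at infinity it says that $\rho=O(1/x)$. A rational row satisfies all the local conditions if and only if $\rho=w(x-X)^{-1}(\xi,\eta)$ with columns $\xi,\eta\in\CC^n$ such that
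\begin{equation}\label{eig}
u\xi=X\big(\xi-(Y+s)\eta\big),\qquad
mu\eta=\ell(X)\big((Y-s)\xi+(s^2-Q(X))\eta\big).
\end{equation}
For $s=u=0$ the only such row is zero.
\end{lem}
\begin{proof}
At an endpoint $c$ the residue of $\mathcal A$ is nilpotent. So there is a fundamental matrix $\Phi_0(x)(x-c)^N$ with $\Phi_0\in GL_2(\OO_c)$ and $N^2=0$, which gives the first claim. At infinity we use
$$U_1''=\Big(Q+\frac{muq}\sigma\Big)U_1+\frac{u}{x(x-u)}(U_1'-sU_1).$$
The formal solutions of its Riccati equation are $a_\pm'/a_\pm+O(\varpi/x)$. Hence $U_\pm$ has $U_1=a_\pm(1+O(\varpi))$ and $U_2+sU_1=a_\pm'(1+O(\varpi))$, which gives the second claim.

Let $\rho$ satisfy all the conditions. At each eigenvalue $c$ of $X$ choose a fundamental matrix $\Phi$ and write $\rho\Phi=g_0+w(x-X)^{-1}g$, each column as in \eqref{V}. The constant vectors map isomorphically onto $\bigoplus_c\OO_c^n/(x-X)\OO_c^n$. So, after adding trivial pairs, $g=\Theta\Phi$ with a constant matrix $\Theta=(\xi,\eta)$ independent of $c$. The row $\rho-w(x-X)^{-1}\Theta$ has no poles and vanishes at infinity. Hence it is zero, and $g_0=0$.

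The condition in \eqref{V} now says that $x-X$ divides $\Theta\mathcal A(x)-Y\Theta$ on the left at every $c$. Equivalently, this expression vanishes when $x$ is replaced by $X$ acting on the left. That is \eqref{eig}. The converse is the same computation. For $s=u=0$ we get $\xi=Y\eta$ and $Z\eta=0$.
\end{proof}

\section{The Local Conditions on the Operators in $\DD(T)$}\label{Loc}

Let a hat denote the objects attached to a second admissible datum, in the same case and with the same $b$. Let $\DD(T,\widehat T)$ be the space of operators with $LT=\widehat TL$, in the sense of the introduction.

\begin{prop}\label{local}
An operator $L$ belongs to $\DD(T,\widehat T)$ if and only if it has rational coefficients, $LV_c\subset\widehat V_c$ for all $c\in\CC$, and $LV_\pm\subset V_\pm$.
\end{prop}
\begin{proof}
\emph{Boundary terms.} Let $L$ have order $N$ and formal adjoint $L^\dagger$, and write $g\,Lh-h\,L^\dagger g=\mathcal C(h,g)'$. Integrating by parts, $L\in\DD(T,\widehat T)$ if and only if
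\begin{equation}\label{ker}
L_xK=L_y^\dagger\widehat K
\end{equation}
and $\mathcal C(h,\widehat K(x,\cdot))(c)=0$ for all $h$, all $x$ and each endpoint $c$.

For $c\in J$ we have $\partial_y^j\widehat K(x,c)=\rho_j(x)(a_0,a_0')^t$, where the rational row $\rho_j$ has a pole of order exactly $j+1$ at $c$. As $a_0,a_0'$ are independent over $\CC(x)$, these functions of $x$ are linearly independent. So the boundary condition says that $\mathcal C(h,g)(c)=0$ for all $h,g$.

Suppose that the coefficients of $L$ are analytic at $c$. For $h,g\in\OO_c$ write $L(h\log(x-c))=(Lh)\log(x-c)+h_1$. The defining identity of $\mathcal C$, applied to $h\log(x-c)$, gives $\operatorname{Res}_c(gh_1)=\mathcal C(h,g)(c)$. Thus the boundary condition at $c$ is equivalent to $LV_c\subset V_c$.

\emph{Rationality.} Assume \eqref{ker}. Let $\mathbb E$ be the Picard--Vessiot field of $a''=Qa$ over $\CC(x)$. Its Galois group $G$ is $\CC^*$ in case (S) and $SL_2(\CC)$ in case (A). As above, the functions $y\mapsto\partial_x^jK(c,y)$ are independent, so $\det(\partial_x^jK(x,y_i))_{0\le i,j\le N}\not\equiv0$ for suitable $y_i\in J$. By Cramer's rule the coefficients of $L$ lie in $\mathbb E$. Hence \eqref{ker} is an identity in $(\mathbb E\otimes_\CC\mathbb E)[(x-y)^{-1}]$. Applying $\gamma\in G$ to the first factor gives
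$$(\gamma L)_xK_{\gamma a_0,a_0}=L_y^\dagger\widehat K_{\gamma a_0,a_0}.$$
Near a generic point of the diagonal both kernels equal $\kappa/(x-y)$ plus a holomorphic function, where $\kappa$ is the Wronskian of $\gamma a_0$ and $a_0$. Also
\begin{equation}\label{diag}
(L_x-L_y^\dagger)\frac1{x-y}\quad\text{is holomorphic on the diagonal.}
\end{equation}
So $\gamma L=L$ whenever $\kappa\ne0$. These $\gamma$ form a nonempty Zariski open subset of the connected group $G$. They generate $G$, so $L$ has rational coefficients. The orbit of $a_0$ spans the solution space, and therefore \eqref{ker} holds for all the kernels $K_{a,\tilde a}$.

\emph{The remaining points.} Let $L$ have rational coefficients, and fix a generic $y\in\CC$. Let $\mathcal S$ be the space of rational rows that satisfy the local conditions for $s=u=0$ at all points except $y$. Identify a row $\rho$ with the expression $\rho\,(a,a')^t$.

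Then $K_{a,\tilde a}$ belongs to $\mathcal S$. Indeed, take for $g_0$ the first term of \eqref{K} and for $w(x-X)^{-1}g$ the rest. The condition in \eqref{V} follows from $(\partial-Y)(a'+aY)\equiv-Za$ modulo $x-X$. The derivatives $\partial_y^jK_{a,\tilde a}$ also lie in $\mathcal S$, and they realize all principal parts at $y$. By Lemma \ref{glob} they span $\mathcal S$.

If $L$ respects the local spaces, it has no poles on $J$. Moreover $L_xK_{a,\tilde a}-L_y^\dagger\widehat K_{a,\tilde a}$ lies in $\widehat{\mathcal S}$ and, by \eqref{diag}, has no pole at $y$. It vanishes by Lemma \ref{glob}, so $L\in\DD(T,\widehat T)$.

Conversely, \eqref{ker} gives $L\mathcal S\subset\widehat{\mathcal S}$. Let $c\neq y$ be a point other than an endpoint, possibly infinity. Every element of the local space at $c$ is $\rho\,(a,a')^t$ for a formal row $\rho$ satisfying the local condition there, with $a$ a fixed nonzero solution ($a=a_\pm$ at infinity). We can approximate $\rho$ by elements of $\mathcal S$, since a rational function with an unrestricted pole at $y$ can have arbitrary jets at finitely many other points. By continuity $L$ respects the local spaces at $c$. At $y$ this is clear.
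\end{proof}

\section{The Spectral Curve}\label{Cur}

This section is algebraic and uses only that $\sigma(X)Z$ is invertible. Put $\mu=1/u$ and $\Xi=\binom{\xi-s\eta}{\eta}$. A direct substitution shows that \eqref{eig} is equivalent to $\LL(s)\Xi=\mu\Xi$.

We now regard the $2n$ entries of $\Xi$ as a basis of a vector space $\mathcal V$ over $\CC(s)$, on which $\mu$ acts by this formula. Then \eqref{eig} holds as an identity between columns with entries in $\mathcal V$. Let $\FF$ be the $\CC[s]$-span of the entries of $\xi$ and $\eta$.

\begin{lem}\label{fin}
The module $\mu\FF$ is spanned by the entries of $\xi$ and $m\eta$, and $mu\FF=\mu\FF$. In particular $\theta=\mu^2/m$ is an automorphism of $\FF$.
\end{lem}
\begin{proof}
The matrix that expresses the right-hand sides of \eqref{eig} through $\xi,\eta$ has constant determinant $\det\sigma(X)\det Z\ne0$. This gives the first claim, and the second in case (A). In case (S), \eqref{eig} gives $mu\FF\subset\mu\FF$, and both have colength $2n$ in $\FF$.
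\end{proof}

Let $t=1/s$ and $R=\CC[[t]]$, and let $\FF_\infty$ be the $R$-span of the entries of $\Xi$. Put
$$\lambda=s(sq+1),\qquad \omega=m\eta-\epsilon s\xi .$$

\begin{lem}\label{inf}
There is a decomposition $\FF_\infty=\FF_1\oplus\FF_2\oplus\FF_3$, compatible with $u$, into free modules of ranks $n$, $n-1$ and $1$, with the following properties.
\begin{enumerate}
\item $s^2u$ is an automorphism of $\FF_1$.
\item $\lambda$ preserves $\FF_2$ and acts on $\FF_3$ as $ns+O(1)$.
\item In the last two summands, the entries of $\xi/m$ lie in $t^2(\FF_2\oplus\FF_3)$, and $w\omega/m$ lies in $t^2\FF_2\oplus t\FF_3$. The last component of $w\omega/m$ generates $t\FF_3$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $s^2$ in $\LL$ is $\left(\begin{smallmatrix}0&*\\0&Z^{-1}\sigma(X)^{-1}\end{smallmatrix}\right)$. By Hensel's lemma $\FF_\infty=\FF_1\oplus\mathcal G$, where both summands have rank $n$, and $t^2\mu$ is invertible on $\FF_1$ and zero modulo $t$ on $\mathcal G$.

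Put $\bar\xi=s\xi$, $\bar\eta=m\eta$ and $\bar u=mt^2u$, and write $\ell,Q$ for $\ell(X),Q(X)$. By \eqref{eig},
$$
\bar u\bar\xi=mt^2X\bar\xi-X(1+tY)\bar\eta,\qquad
\bar u\bar\eta=-mt^2\ell(1-tY)\bar\xi+\ell(1-t^2Q)\bar\eta .
$$
So $\bar u$ preserves the $R$-span of $\bar\xi,\bar\eta$. Since $mt^2\equiv\epsilon$ modulo $t$, it fixes $\omega$ and kills $\bar\xi+X\omega$ modulo $t$. This span therefore has a direct summand $\HH$ of rank $n$ on which $\bar u\equiv1$, with a complement on which $\bar u\equiv0$. Comparing eigenvalues, the complement spans the same vector space as $\FF_1$, and $\HH$ the same as $\mathcal G$.

From now on we project to $\HH$ and compute modulo $t\HH$. The entries of $\omega$ are a basis of $\HH$, and $\bar\xi\equiv-X\omega$, $\bar\eta\equiv\ell\omega$. From $\xi-s\eta=-\frac sm(\bar\eta-mt^2\bar\xi)$ and $\eta=\frac sm\,t\bar\eta$ we get $\mathcal G=\frac sm\HH$.

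By \eqref{id}, the equations \eqref{eig} can be written as
\begin{equation}\label{qeq}
q\bar\eta=X\bar\eta-\ell(Y-s)\xi=X\omega+\bar\xi-\ell Y\xi,\qquad
mq\xi=\ell(s^2-Q)\xi+X(Y+s)\bar\eta .
\end{equation}
The first gives $q\HH\subset t\HH$. In the second we use $X(Y+s)=(Y+s)X+I-vw$, substitute $X\bar\eta$ from the first, and use $[\ell,Y]=-\epsilon(I-vw)$. The result is
$$mq\xi-(Y+s)q\bar\eta=(Y\ell Y-\ell Q)\xi+(I-vw)\omega .$$
Modulo $t\HH$ this reads $(sq+1)\omega\equiv vw\,\omega$.

The trace of \eqref{CM} gives $wv=n$. So $vw$ is diagonalizable, with a simple eigenvalue $n$ and all other eigenvalues $0$. Hensel's lemma splits $\HH$, and hence $\mathcal G=\FF_2\oplus\FF_3$, so that (2) holds. Finally $\xi\in t\HH$, and $w\omega$ is an eigenvector of $sq+1$ modulo $t\HH$ with eigenvalue $n$. This gives (3).
\end{proof}

Accordingly, the eigenvalues of $u$ at infinity are of three types:
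\begin{equation}\label{types}
O(s^{-2}),\qquad u_0+\frac1s+O(s^{-2}),\qquad u_0+\frac{1-n}s+O(s^{-2}).
\end{equation}
There are $n$, $n-1$ and $1$ of them, respectively. The projector onto $\FF_3$ is $\Pi$.

\begin{prop}\label{irr}
The polynomial $\Delta$ is irreducible.
\end{prop}
\begin{proof}
Otherwise the characteristic polynomial of $u$ over $\CC(s)$ has a factor of degree $k\ge1$ with no root of the third type. By Lemma \ref{fin} its roots are $O(|m|^{-1/2})$ at finite $s$, and the zeros of $m$ are simple. So the sum of its roots is a polynomial in $s$. By \eqref{types}, the coefficient of $1/s$ in this sum is the number of roots of the second type. Hence all the roots are of the first type. Their product is then $O(s^{-2k})$ at infinity and has at most $k$ finite poles, counted with multiplicity. So it vanishes, contrary to the invertibility of $u$.
\end{proof}

Thus $\KK=\CC(s)[u]$ is a field and $\mathcal V$ has dimension one over it. We identify $\mathcal V$ with $\KK$, so that $\xi,\eta\in\KK^n$. Let $C$ be the smooth projective curve with function field $\KK$.

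We define $\Gamma$ as the finite cover of the $s$-line $\mathbb P^1$, with function field $\KK$, whose ring over the affine line is $\CC[s,\mu,\theta]$ and whose completed ring over infinity is
$$R[s^2u]\times R[\lambda]\times R .$$
The three factors act on $\FF_1,\FF_2,\FF_3$, and the second is absent if $n=1$. The third is the ring of a smooth point $p$, with local parameter $t$. The pair $(\Gamma,p)$ depends only on $\Delta$. By Lemmas \ref{fin} and \ref{inf}, the trivial bundle on $\mathbb P^1$ with basis $\Xi$ is the direct image of a torsion-free sheaf of rank one on $\Gamma$, again denoted by $\FF$.

\begin{prop}\label{genus}
The curve $\Gamma$ has planar singularities and arithmetic genus $n$.
\end{prop}
\begin{proof}
Let $\Gamma_0$ be the curve $\Delta=0$ in the total space of $\OO(2)$. The direct image of its structure sheaf is $\bigoplus_{i<2n}\OO(-2i)$, so its arithmetic genus is $(2n-1)^2$. We compute the colength of $\OO_{\Gamma_0}$ in $\OO_\Gamma$. They can differ only over infinity and over the zeros of $m$.

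At infinity the ring of $\Gamma_0$ is $R[t^2\mu]$. It splits along $\FF_1\oplus\mathcal G$, and its first factor is $R[s^2u]$. On $\mathcal G$ we have $t^2\mu=mt^4/\bar u$, where $\bar u\equiv1$ and $\bar u+mt^4\lambda$ is a scalar. So a difference of two eigenvalues of $t^2\mu$ is $m^2t^8(\lambda_i-\lambda_j)$ times a unit. The $n-1$ differences $\lambda_i-\lambda_j$ that involve $\FF_3$ have valuation $-1$, and the others make up the discriminant of $R[\lambda]\times R$. Comparing discriminants, the colength is $(8-2\deg m)\binom n2-(n-1)$. The rings of $\Gamma$ at infinity are planar, each factor having at most one generator over $R$.

At a zero of $m$, Lemma \ref{fin} shows that the completion of $\FF$ is free of rank $n$ over $\CC[[\mu]]$. By Cayley--Hamilton, $\CC[[\mu]][\theta]$ is spanned over $\CC[[\mu]]$ by the $\theta^i$ with $i<n$, and it contains $m=\mu^2\theta^{-1}$. Hence it is the completed ring of $\Gamma$, and it is planar. By Nakayama's lemma the elements $\theta^i,\mu\theta^i$ with $i<n$ form a basis over $\CC[[m]]$. The ring of $\Gamma_0$ has the basis $m^i\theta^i,m^i\mu\theta^i$, so the colength is $n(n-1)$.

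The total colength is $(4n-1)(n-1)$ in both cases, and $(2n-1)^2-(4n-1)(n-1)=n$.
\end{proof}

Let $\EE=H^0(\Gamma\setminus p,\mathcal End\,\FF)$, the ring of those $f\in\KK$ that preserve the $\CC[s]$-module $\FF$ and the lattices $\FF_1,\FF_2$. Every matrix over $\CC(s)$ commuting with $\LL$ comes from $\KK$. So $\EE$ is the algebra of matrices $B$ in the introduction. We have
\begin{equation}\label{sand}
\OO(\Gamma\setminus p)\subset\EE\subset\OO(C\setminus p),
\end{equation}
and the first inclusion is an equality when $\FF$ is invertible.

\section{Structure of $\DD(T)$}\label{Str}

Let $k=\CC(x)$. Let $\mathcal M=\KK(x)U_1\oplus\KK(x)U_2$, with $\partial$ acting by \eqref{sys}, and put
$$\phi=w(x-X)^{-1}(\xi U_1+\eta U_2)\in\mathcal M .$$

\begin{prop}\label{free}
The $k[\partial]$-module generated by $\phi$ is free. For $f\in\KK$, there is an operator $L_f\in k[\partial]$ with $L_f\phi=f\phi$ if and only if $f\in\EE$. If $f$ has a pole of order $r$ at $p$, then $L_f$ has order $2r$ and its leading coefficient is a constant multiple of $\sigma^r$.
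\end{prop}
\begin{proof}
We define vector bundles $\NN_j$ ($j\in\mathbb Z$) of rank $4n$ on $\mathbb P^1_k$, with generic fiber $\mathcal M$. Over the affine line $\NN_j$ is
$$k\otimes(\mu\FF\,U_1\oplus\FF\,U_2).$$
By Lemma \ref{fin} this is stable under $\partial$ and contains $\phi$. At infinity $\NN_j$ is the sum of three $k[[t]]$-lattices.

The first is spanned by $\FF_1U_1$ and $\FF_1(U_2+sU_1)$, and it contains the corresponding component of $\phi$. In the basis $U_1,U_2+sU_1$ the matrix of the system is
$$\begin{pmatrix}0&1\\Q&0\end{pmatrix}+\frac ux\begin{pmatrix}s&-1\\s^2&-s\end{pmatrix}+\frac{um}{\ell}\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
So this lattice is stable under $\partial$, by Lemma \ref{inf}(1).

For the other two we use the basis $U_2,U_2'$. We substitute $U_1=\ell(x)(U_2'+sU_2)/(m(x-q))$ in the system and in $\phi$. Using $mu=\ell(q)(s^2-Q(q))$ and \eqref{qeq}, we find
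\begin{align}
U_2''&=\frac{\ell(q)}{\ell(x)(x-q)}U_2'+\Big[Q(x)+\frac{\ell(q)}{\sigma(x)}\Big(\lambda+\frac{sq}{x-q}-qQ(q)\Big)\Big]U_2,\label{scal}\\
m(x-q)\phi&=(w\omega)U_2+w(x-X)^{-1}\big(\ell(X)Y\xi\,U_2+\ell(x)\xi\,U_2'\big).\label{phi}
\end{align}
The second lattice is spanned by $t^2\FF_2U_2$ and $t^2\FF_2U_2'$. By Lemma \ref{inf}, \eqref{scal} and \eqref{phi}, it is stable under $\partial$ and contains the corresponding component of $\phi$.

Let $e$ generate $\FF_3$. Give $t^ieU_2$ the weight $2-2i$ and $t^ieU_2'$ the weight $3-2i$, so that each integer is the weight of exactly one monomial. The third lattice of $\NN_j$ consists of the series of weight at most $j$. Here \eqref{scal} reads $U_2''=(ns/\sigma+O(1))U_2+O(1)U_2'$, so $\partial$ raises the weight by exactly one. By \eqref{phi} and Lemma \ref{inf}(3), $\phi$ has weight $0$. Hence $\phi,\partial\phi,\dots,\partial^j\phi$ are independent global sections of $\NN_j$.

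We compare $\NN_{-1}$ with the trivial bundle spanned by the entries of $\Xi U_1$ and $\Xi(U_2+sU_1)$. Over the affine line it has colength $n\deg m$. On the last two summands at infinity, the passage to the basis $t^2U_2,t^2U_2'$ has determinant $\pm t^4m(x-q)/\ell(x)$, so the colength there is $n(4-\deg m)$. Thus $\NN_{-1}$ has degree $-4n$, and $\chi(\NN_j)=j+1$.

Each $\NN_j$ is the direct image of a coherent sheaf on $\Gamma_k$, and $\NN_{j+2}=\NN_j(p)$. The curve is integral, so $p$ is ample. For large $j$ this sheaf is therefore globally generated and has no $H^1$. It follows that $\phi,\dots,\partial^j\phi$ is a basis of $H^0(\NN_j)$, and
\begin{equation}\label{N}
\NN:=\bigcup_jH^0(\NN_j)=k[\partial]\phi .
\end{equation}

If $f\in\EE$, then $f\NN\subset\NN$, which gives $L_f$. Its order and leading coefficient are read from the weights, since $\partial^2\phi$ and $(ns/\sigma)\phi$ have the same leading term. Conversely, if $f\phi\in\NN$, then $f\NN\subset\NN$. By global generation $f$ preserves all the lattices except the third one at infinity. So $f\in\EE$.
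\end{proof}

Any given identity in $\mathcal M$ can be specialized at all but finitely many points $P\in C$. The elements $\phi$ and $\partial\phi$ are independent over $\KK(x)$, because their weights have different parity. Thus for almost all $P$ we obtain a two-dimensional space $\phi_P$ of functions, indexed by the solutions of \eqref{sys}. By Lemma \ref{glob} their expansions lie in the local spaces.

\begin{lem}\label{dense}
After removing any finite set of points $P$, the spaces $\phi_P$ span a dense subspace of each local space.
\end{lem}
\begin{proof}
Take a nonconstant $f\in\EE$ and $N$ of the remaining points, with distinct values of $f$. The corresponding $2N$ functions are independent, since they come from distinct eigenspaces of $L_f$. Their Wronskian $W$ is a nonzero rational function, because $\operatorname{tr}\mathcal A=0$. We estimate it using, at each point, a basis of their span with distinct leading monomials.

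At a finite point, if these monomials have exponents $e_0\le\dots\le e_{2N-1}$, then $\operatorname{ord}W\ge\sum_i(e_i-i)$. At an endpoint the exponents are nonnegative and each occurs at most twice, so $\operatorname{ord}W\ge-N^2$. At an eigenvalue of $X$, Lemma \ref{index} gives $e_i\ge i-n$ for all $i$ and $e_i\ge i$ for $i\ge n$, so $\operatorname{ord}W\ge-n^2$. Elsewhere $\operatorname{ord}W\ge0$. Summing, we get
$$\deg W\ge-N^2\deg\sigma-n^3 .$$

At infinity there are $N$ functions of each sign, with leading terms $a_\pm\varpi^e$ and distinct $e\ge1$. Compute $W$ with the monic operators $H^i$ and $\partial H^i$ ($0\le i<N$), where $H=\partial^2-Q$. The operator $H$ lowers the degree in $x$ by at least $1-d$, the operator $\partial$ raises it by at most $d$, and $a_+a_-$ has degree $-d$. Hence
$$\deg W\le-(1-d)\Big(N(N-1)+\sum e\Big)\le-2(1-d)N^2=-N^2\deg\sigma .$$

Suppose that the span is not dense in some local space. Then some leading monomial of that space is never attained. The sum of the exponents there exceeds its minimal value by an amount that tends to infinity with $N$. This contradicts the two estimates, which differ by the constant $n^3$.
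\end{proof}

\begin{thm}\label{main}
The map $f\mapsto L_f$ is an isomorphism from $\EE$ onto $\DD(T)$.
\end{thm}
\begin{proof}
By Proposition \ref{free} it is an injective homomorphism into $k[\partial]$. The operator $L_f$ acts by a scalar on almost every $\phi_P$. By Lemma \ref{dense} and continuity it preserves the local spaces, so $L_f\in\DD(T)$ by Proposition \ref{local}.

Conversely, let $L\in\DD(T)$. By Proposition \ref{local}, $L\in k[\partial]$, and for almost all $P$ the specialization of $L\phi$ satisfies all the local conditions. For almost all $P$ the eigenvalue $\mu$ of $\LL(s)$ is simple, so the solutions of \eqref{eig} form a line. By Lemma \ref{glob}, the specialization of $L\phi$ is then a constant multiple of that of $\phi$. Hence $L\phi=f\phi$ with $f\in\KK$. Proposition \ref{free} gives $f\in\EE$ and $L=L_f$.
\end{proof}

In particular, by \eqref{sand}, $\DD(T)$ is the ring of an affine integral curve whose completion at $p$ has arithmetic genus at most $n$.

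\begin{cor}
The algebra $\DD(T)$ is the centralizer in $\CC(x)[\partial]$ of any of its nonscalar elements.
\end{cor}
\begin{proof}
An operator $M$ of order $N$ commuting with a nonscalar $L_f$ has leading coefficient proportional to $\sigma^{N/2}$, so $N$ is even. Hence $\DD(T)$ has finite codimension in the centralizer. Therefore $ML_g=L_h$ for some nonzero $g\in\CC[f]$ and some $h\in\EE$. Then $M\phi=(h/g)\phi$, and Proposition \ref{free} applies.
\end{proof}

\begin{thm}\label{inter}
We have $\DD(T,\widehat T)\neq0$ if and only if $\Delta=\widehat\Delta$.
\end{thm}
\begin{proof}
If $0\neq L\in\DD(T,\widehat T)$, then $L\phi\neq0$. By Proposition \ref{local} and Lemma \ref{glob}, the equations \eqref{eig} for the second datum have a nonzero solution at almost every point of $C$. So $\Delta$ divides $\widehat\Delta$, and they are equal by Proposition \ref{irr}.

If $\Delta=\widehat\Delta$, choose $0\ne f\in\KK$ with $f\widehat\FF\subset\FF$ on the affine curve $\Gamma\setminus p$. Then $f\widehat\phi\in\NN$, so $f\widehat\phi=L\phi$ with $L\neq0$, by \eqref{N}. By Lemma \ref{dense}, $L$ maps the local spaces of the first datum into those of the second. Proposition \ref{local} completes the proof.
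\end{proof}

\section{The Generic Curve}\label{Gen}

We quote two results. First, the classes of Calogero--Moser data of size $n$ under $GL_n(\CC)$ form an irreducible variety $\mathcal C_n$ of dimension $2n$ \cite{W98}. Second, on an integral projective curve of arithmetic genus $n$ with planar singularities, the torsion-free sheaves of rank one and fixed Euler characteristic are parametrized by an irreducible variety of dimension $n$ \cite{AIK77}.

\begin{thm}
On a nonempty Zariski open subset of $\mathcal C_n$ the curve $\Gamma$ is smooth of genus $n$, so that $\DD(T)\cong\OO(\Gamma\setminus p)$ for the admissible data in this subset. The polynomials $\Delta$ form a family of dimension $n$, and a generic member comes from an $n$-dimensional family of data.
\end{thm}
\begin{proof}
We first show that $\FF$ determines the class of the datum. On $H^0(\Gamma,\FF)$, the span of the entries of $\Xi$, write multiplication by $\mu$ as $\mu_0+s\mu_1+s^2\mu_2$. For $\alpha=\xi-(Y+s)\eta$, equation \eqref{eig} gives
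$$\mu\alpha=X^{-1}\alpha+X^{-1}(Y+s)\eta .$$
The entries of $\alpha$ and $\eta$ form a basis of $H^0(\Gamma,\FF)$. Since $\mu_2$ has rank $n$, the entries of $\alpha$ form a basis of $\ker\mu_2$, and those of $\eta$ span $\mu_1(\ker\mu_2)$. So a choice of basis of $\ker\mu_2$ determines $X$ through $\mu_0$, then $\eta$ through $\mu_1$, and then $Y$. The pair $(v,w)$ is determined up to scaling by \eqref{CM}. By Proposition \ref{genus} and \cite{AIK77}, the fibers of the map sending a datum to $\Delta$ have dimension at most $n$.

Let $\mathbb K$ be an algebraic closure of the function field of $\mathcal C_n$. Section \ref{Cur} applies to the generic datum over $\mathbb K$. Let $g\le n$ be the genus of its curve $C$. Extend a $\CC$-derivation $\delta$ of $\mathbb K$ to the function field of $C$ by $\delta s=0$. We claim that the differential $(\delta u)\,ds$ is regular on $C$.

Choose a local parameter at a point, and let $\delta_0$ be the action of $\delta$ on the coefficients of Laurent series. Then $(\delta u)\,ds=(\delta_0u)\,ds-(\delta_0s)\,du$, which is regular where $s$ and $u$ are. At the other points take as local parameter a root of $m$ or of $t$, so that $\delta=\delta_0$. Over a zero of $m$ we get $\delta u=O(m^{-1/2})$ by Lemma \ref{fin}. Over infinity we get $\delta u=O(s^{-2})$ by \eqref{types}. In both cases $(\delta u)\,ds$ is regular, as claimed.

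So the derivations with $\delta u=0$ have codimension at most $g$, and they annihilate the coefficients of $\Delta$. The family of polynomials $\Delta$ thus has dimension at most $g$. We obtain $2n\le g+n$. Hence $g=n$, the generic curve $\Gamma$ is smooth, and both dimension bounds are attained.
\end{proof}

For $n=1$ the curve can be read off at once. Put $E=\sigma(X)Z$. Then $\Delta=0$ is equivalent to $muq=E$. In case (A) the ring $\OO(\Gamma\setminus p)$ is generated by $u$ and $su$, with
$$(su)^2=u(u^2+bu+E).$$
The sheaf $\FF$ fails to be invertible only if all the coefficients of \eqref{eig} vanish at some point, that is, if $Y=0$ and $X=-b/2$. For all other admissible data $\DD(T)$ is the ring of this cubic, with generators of orders $4$ and $6$, in agreement with \cite{CGYZ21}. For the exceptional datum one checks \eqref{ker} directly for
$$L=\partial x\partial-x(x+b)+\frac b{(x+b/2)^2}-\frac1{x+b/2},$$
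and so $\DD(T)=\CC[L]$. Thus the ring $\EE$ in Theorem \ref{main} cannot always be replaced by $\OO(\Gamma\setminus p)$.

\section{On the Darboux Transformations of the Airy Function}\label{Air}

The kernels of \cite{CGYZ21} are the integrals of $\Psi(x,z)\Psi(y,z)$ over a half-line in $z$, where
$$\Psi(x,z)=h(z)^{-1}G\Ai(x+z),\qquad G^\dagger G=h(\partial^2-x)^2 .$$
Here $G\in\CC(x)[\partial]$ and the polynomial $h$ are monic. The next result shows that these kernels are of the form \eqref{K}.

\begin{prop}
Unless $\Psi=\Ai(x+z)$, there is a Calogero--Moser datum with $\Psi=\psi=\psi^*$.
\end{prop}
\begin{proof}
In this proof $V_c$ is given by \eqref{V} for every $c$. The kernel of $G$ consists of entire functions, so its finite singularities are regular. Hence $G\OO_c$ contains $(x-c)^M\OO_c$ with codimension $M$ for large $M$, and it equals $\OO_c$ for almost all $c$. By Wilson's theorem \cite[Theorem 5.1]{W98}, any such family of spaces consists of the closed spans of the functions $\psi(\cdot,z)$ of case (S), for some datum. Here we allow $n=0$, which will give $\Psi=\Ai(x+z)$. These functions lie in $V_c$, so $G\OO_c=V_c$ by Lemma \ref{index}.

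The equation for $G^\dagger G$ and the codimension count show that $V_c$ is its own annihilator for the residue pairing. The function $\psi^*$ of case (A) is the function $\psi$ of the datum $(X^t,-Y^t,w^t,v^t)$. Let $(g_0^*,g^*)$ be a pair as in \eqref{V} for this datum, with $g^*$ written as a row, and let $(g_0,g)$ be one for the original datum. With $S=(x-X)^{-1}$, \eqref{CM} gives
$$(g_0+wSg)(g_0^*+g^*Sv)\equiv-(g^*Sg)'\pmod{\OO_c}.$$
So the local spaces of the transposed datum annihilate $V_c$, and are contained in it. Therefore $\Psi$, $\psi$ and $\psi^*$ lie in every $V_c$, also when $\Ai$ is replaced by any other solution.

Each of the three has the form $a+\rho\,(a,a')^t$ with $\rho$ rational, and we claim that $\rho=O(1/x)$. This is clear for $\psi$ and $\psi^*$. The formal solutions of $G$ at infinity have the exponential parts of Airy functions of $x+z_j$, in conjugate pairs. So $G$ is a product of factors $\partial\mp\sqrt{x+z_j}+O(1/x)$. It multiplies the formal Airy functions of $x+z$ by $\prod_j(z-z_j)\,(1+O(\varpi))$. The same holds for $G^\dagger$, so $\prod_j(z-z_j)=h(z)$, which proves the claim.

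The proof of Lemma \ref{glob} for $s=u=0$ requires no endpoints. Applied with a generic $b=z$, it shows that the differences of the three functions vanish.
\end{proof}

\end{document}
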